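\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}{Assumption}
\renewcommand{\theAssumption}{\Alph{Assumption}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\fl}{\underline{f}}
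\newcommand{\fu}{\overline{f}}

\title{Compact support and extinction for L\'evy-driven heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider non-negative solutions to the stochastic heat equation
$\partial_tY=\Delta Y+\si(Y)\dot\La$ on $\R^d$, where $\La$ is a centred L\'evy basis without
negative jumps. An integral test on $\si$ and the Laplace exponent of $\La$ decides whether
compactly supported solutions keep a compact support. If the integral diverges, the support is
the whole space at all positive times before extinction. A second test decides whether small
solutions die out in finite time. For $\alpha$-stable noise with $1<\alpha<1+2/d$ and
$\si(u)=u^\gamma$, we obtain the compact support property for every $\gamma\in(0,1)$ and every
$d$, which settles the cases left open by Hughes. The tests also improve on what is known for
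Gaussian white noise on the line. If $\si(u)=u(\log 1/u)^\beta$ near zero, the support stays
compact exactly when $\beta>1/2$, and small solutions die out exactly when $\beta>1/4$. The proofs
rest on weighted moment estimates that use different exponents for small and large jumps, and
they need neither uniqueness nor a comparison principle.
\end{abstract}

\section{Introduction}

The subject of this paper is the support of non-negative solutions to
\begin{equation}\label{SHE}
\partial_tY(t,x)=\Delta Y(t,x)+\si(Y(t,x))\,\dot\La(t,x),\qquad (t,x)\in\R_+\times\R^d.
\end{equation}
The coefficient $\si\colon\R_+\to\R_+$ is deterministic, and $\La$ is a centred homogeneous
L\'evy basis without negative jumps. The Laplacian spreads mass instantly over the whole space,
while a noise that is strong near $Y=0$ can erase the thin tails so created. If the second effect
prevails, a solution that starts with compact support keeps it. This is the \emph{compact
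support property}, and we want to know for which $\si$ and $\La$ it holds.

For Gaussian white noise in dimension one and $\si(u)=u^\gamma$, the answer is classical. The
property holds for $\gamma=1/2$, where $Y$ is the density of super-Brownian motion
\cite{Iscoe}. It was extended to $\gamma\le1/2$ by Shiga \cite{Shiga} and to all $\gamma<1$ by
Mueller and Perkins \cite{MP}; see also Krylov \cite{Krylov}. For $\gamma\ge1$ solutions are
strictly positive \cite{Mueller}. Han, Kim and Yi \cite{HKY} examined the transition on a finer
scale. For $\si(u)=u(\log1/u)^\beta$ near zero, they prove strict positivity if $\beta<1/4$ and
compact support if $\beta>5/2$, and the range in between is not covered.

With jumps, even the power case has remained incomplete. For spectrally positive
$\alpha$-stable noise with $1<\alpha<2\wedge(1+2/d)$, Mytnik \cite{Mytnik} constructed solutions
with $\si(u)=u^\gamma$ whenever $0<\alpha\gamma<1+2/d$. The work closest to ours is that of
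Hughes \cite{Hughes}, who establishes the compact support property for
\begin{equation}\label{Hughes}
\gamma\in(2-\alpha,1)\quad\text{if }d=1,\qquad\qquad \gamma\in[1/\alpha,1)\quad\text{if }d\ge2,
\end{equation}
and leaves the smaller exponents open. One obstacle is that the solutions are unbounded near
every jump, so the Gaussian arguments based on H\"older continuity are not available. To our
knowledge, no necessary and sufficient condition on a general coefficient $\si$ has been given
for \eqref{SHE}, whatever the noise. Such conditions do exist for deterministic equations with
absorption \cite{Vazquez}, and for superprocesses, where the log-Laplace equation reduces the
question to a deterministic one \cite{Sheu}.

Our main tool comes from Chong's study \cite{Chong} of L\'evy-driven Volterra equations, which is
concerned with existence, uniqueness and stability and not with supports. There, a stochastic
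integral is split according to whether the product of integrand and jump exceeds one, the two
parts are estimated with different exponents, and the estimates are carried out in weighted
spaces. For moments of order less than one, subadditivity then gives a closed inequality, whose
usefulness is decided by a size condition on the coefficients. We use the first device to show
that little mass sits in the peaks of $Y$. We use the second to damp the remaining mass, with a
size condition that requires the noise to be \emph{large}.

Several other ingredients are known. Summing fractional moments over boxes is a standard way to
prove very strong disorder for directed polymers \cite{CV,Lacoin}, also in L\'evy noise
\cite{BCL}. It\^o's formula and Jensen's inequality give dissipation of mass in \cite{KKMS}. The
iteration over shrinking balls is of De Giorgi type; see \cite{HWW} for a stochastic version.
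Controlling the times at which a solution loses a fixed proportion of its size goes back to
\cite{Mueller}.

Section~\ref{prelim} introduces the noise, the notion of solution and a length scale $\ell$.
Section~\ref{support} contains the test for compact support (Theorem~\ref{main1}) and the
extension of \eqref{Hughes} to all $\gamma\in(0,1)$ (Corollary~\ref{power}). Section~\ref{ext}
contains the test for extinction (Theorem~\ref{main2}). Both tests are made explicit for stable
and Gaussian noise in Examples~\ref{ex1}, \ref{ex2} and \ref{ex3}. The estimates are collected
in Section~\ref{lemmata}, and the theorems are deduced from them in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

The following notation is used throughout.

\medskip
\begin{tabular}{p{2.4cm}p{11.6cm}}
$\R_+$ & the interval $[0,\infty)$;\\
$B(x,\rho)$, $B_\rho$ & the open ball of radius $\rho$ around $x$, respectively around $0$;\\
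$\langle m,\varphi\rangle$ & the integral of $\varphi$ against the measure $m$;\\
$g(t,x)$ & the heat kernel $(4\pi t)^{-d/2}\exp(-|x|^2/4t)$;\\
$a\asymp b$ & $a/b$ is bounded away from $0$ and $\infty$;\\
$C$ & a finite constant that may change from line to line. Unless stated otherwise, it depends
only on $d$ and the law of $\La$.
\end{tabular}
\medskip

On a filtered probability space $(\Omega,\F,(\F_t)_{t\ge0},\P)$ with the usual conditions, let
\[
\La(\dd t,\dd x)=\sqrt c\,W(\dd t,\dd x)+\int_0^\infty z\,(\mu-\nu)(\dd t,\dd x,\dd z).
\]
Here $c\ge0$, $W$ is a Gaussian white noise, and $\mu$ is a Poisson random measure with intensity
$\nu=\dd t\,\dd x\,\pi(\dd z)$, both relative to $(\F_t)$. We assume that
$\int_0^\infty(z\wedge z^2)\,\pi(\dd z)<\infty$ and that $\La\ne0$. For $\la\ge0$ and
$q\in(1,2]$ put
\[
\Psi(\la)=\frac c2\la^2+\int_0^\infty(\ee^{-\la z}-1+\la z)\,\pi(\dd z),\qquad
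\Psi_q(\la)=c\la^2+\int_0^\infty\big((\la z)\wedge(\la z)^q\big)\,\pi(\dd z).
\]
The next hypothesis is in force in the whole paper.

\begin{Assumption}\label{A}
There is $q\in(1,2]$ with $q<1+2/d$ such that:
\begin{enumerate}
\item $c=0$ if $q<2$;
\item $\Psi_q(\la)\le C\Psi(\la)$ for all $\la\ge1$.
\end{enumerate}
\end{Assumption}

In dimension one this is no restriction, because $\Psi_2\le3\Psi$. We fix $q$ and put
$\vartheta=(d+2)/q-d>0$. The function $\Psi$ is convex and strictly increasing with $\Psi(0)=0$,
and $\Psi_q$ is non-decreasing. Directly from the definitions and Assumption~\ref{A}, for
$\la,\kappa\ge0$,
\begin{equation}\label{Psi}
\Psi(\la)\le\Psi_q(\la)\le C(1+\Psi(\la)),\quad
\Psi_q(\kappa\la)\le(\kappa\vee\kappa^q)\Psi_q(\la),\quad
\Psi(\kappa\la)\ge(\kappa\wedge\kappa^2)\Psi(\la).
\end{equation}

\begin{Definition}\label{sol}
Let $\si\colon\R_+\to\R_+$ be measurable. A \emph{solution} to \eqref{SHE} consists of an adapted
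process $(Y_t)_{t\ge0}$ of finite measures on $\R^d$, c\`adl\`ag for the weak topology and with
$\E[Y_0(\R^d)]<\infty$, and of a predictable field $Y(t,x)\ge0$, such that almost surely:
\begin{enumerate}
\item $Y_t(\dd x)=Y(t,x)\,\dd x$ for almost every $t$;
\item $\int_0^T\int_{\R^d}\Psi(\si(Y(t,x)))\,\dd x\,\dd t<\infty$ for all $T$;
\item for each $\varphi\in C_c^\infty(\R^d)$ and all $t\ge0$,
\[
\langle Y_t,\varphi\rangle=\langle Y_0,\varphi\rangle+\int_0^t\langle Y_s,\Delta\varphi\rangle\,\dd s
+\int_0^t\int_{\R^d}\varphi(y)\si(Y(s,y))\,\La(\dd s,\dd y).
\]
\end{enumerate}
Its \emph{extinction time} is $\zeta=\inf\{t\ge0\colon Y_t=0\}$.
\end{Definition}

For stable noise this is the notion of weak solution used in \cite{Mytnik,Hughes}. Condition (2)
makes the stochastic integral a local martingale \cite[Thm.~II.1.33]{JS}, and it has no negative
jumps if $\varphi\ge0$. By the usual cut-off in space and discretization in time, (3) extends to
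smooth bounded functions $\varphi_s(y)$ with bounded derivatives, with $\Delta$ replaced by
$\partial_s+\Delta$. In particular, $Y_t(\R^d)$ is a non-negative supermartingale. Hence it is
almost surely bounded on $\R_+$, and $Y_t=0$ for $t\ge\zeta$.

Our criteria are expressed through the length
\begin{equation}\label{ell}
\ell(f)=\sup\{r\in(0,1]\colon H(f,r)\le1\},\qquad H(f,r)=r^{d+2}\,\Psi(fr^{-d}),\qquad f\ge0,
\end{equation}
with $\ell(\infty)=0$. The function $\ell$ is non-increasing, and Lemma~\ref{scale} shows that it
is strictly positive on $\R_+$. Informally, if $\si(Y)=fY$, then $\ell(f)$ is the side length $r$
for which the noise changes the mass of a cube by a factor of order one during the time $r^2$.
We measure the size of $\si$ at the level $u>0$ from below and from above by
\[
\fl(u)=\inf_{0<v\le u}\frac{\si(v)}v,\qquad \fu(u)=\sup_{v\ge0}\frac{\si(v)}{v+u}.
\]
Both functions are non-increasing, and $\fu$ is finite if and only if $\si$ has at most linear
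growth. Finally, for a function $f$ on $(0,1)$ and $j=1,2$ we write
\[
I_j(f)=\int_0^1\ell(f(u))^j\,\frac{\dd u}u=\int_0^\infty\ell(f(\ee^{-s}))^j\,\dd s.
\]

\section{Compactness of the support}\label{support}

In this section and the next, $Y_0$ is deterministic and non-zero. A deterministic equation
indicates what kind of answer to expect.

\begin{Example}\label{det}
Let $\si$ be continuous and increasing, with $\si(0)=0$ and $\si(u)/u$ non-increasing, and
consider $\partial_tv=\Delta v-\si(v)$. Then $\int_0^u\si\asymp u\si(u)$. Separation of variables
shows the following.
\begin{enumerate}
\item There is a non-trivial solution of $v''=\si(v)$ that vanishes on a half-line if and only if
$\int_{0+}(u\si(u))^{-1/2}\,\dd u<\infty$; compare \cite{Vazquez}.
\item Positive solutions of $\dot v=-\si(v)$ reach zero in finite time if and only if
$\int_{0+}\si(u)^{-1}\,\dd u<\infty$.
\end{enumerate}
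With $l(u)=(u/\si(u))^{1/2}$, the two integrals are $\int_{0+}l(u)\,\dd u/u$ and
$\int_{0+}l(u)^2\,\dd u/u$. They add up the distances, respectively the times, over which $v$
loses a fixed factor.
\end{Example}

Equation \eqref{SHE} has no absorption term. Nevertheless it obeys the same tests, with $\ell$ in
the role of $l$.

\begin{Theorem}\label{main1}
Let $Y$ be any solution to \eqref{SHE}.
\begin{enumerate}
\item If $I_1(\fl)<\infty$ and $Y_0$ has compact support, then almost surely
$\bigcup_{t\le T}\operatorname{supp}Y_t$ is bounded for every $T<\infty$.
\item If $I_1(\fu)=\infty$, then almost surely $\operatorname{supp}Y_t=\R^d$ for all
$t\in(0,\zeta)$.
\end{enumerate}
\end{Theorem}

Since $\zeta>0$ by right-continuity, the two conclusions exclude each other. The two hypotheses
are complementary under a mild regularity condition.

\begin{Assumption}\label{B}
The function $\si$ has at most linear growth. On some interval $(0,u_0]$, $\si$ is non-decreasing
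and $f_\si(u):=\si(u)/u$ is non-increasing, and $\si(0)=0$.
\end{Assumption}

\begin{Corollary}\label{iff}
Under Assumption~\ref{B}, let $Y$ be a solution with compactly supported $Y_0$. Then $Y$ has the
compact support property if and only if
\[
\int_{0+}\ell\Big(\frac{\si(u)}u\Big)\frac{\dd u}u<\infty.
\]
If the integral diverges, the conclusion of Theorem~\ref{main1}(2) holds.
\end{Corollary}

\begin{Corollary}\label{power}
If $\liminf_{u\downarrow0}\si(u)/u^\gamma>0$ for some $\gamma<1$, then the conclusion of
Theorem~\ref{main1}(1) holds for every solution with compactly supported $Y_0$. In particular,
it holds for $\si(u)=u^\gamma$ with any $\gamma\in(0,1)$ and spectrally positive $\alpha$-stable
noise with any $\alpha\in(1,2\wedge(1+2/d))$.
\end{Corollary}

\begin{Remark}
\begin{enumerate}
\item Part (1) of Theorem~\ref{main1} only involves $\si$ near zero. It requires no continuity
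and no upper bound, and $\si$ may vanish at positive levels.
\item Part (2) requires linear growth, so it says nothing about $\si(u)=u^\gamma$ with
$\gamma>1$. Its conclusion concerns the measure $Y_t$; we do not claim pointwise positivity of a
density.
\item We prove no existence result. The theorems apply to every solution, whether or not it is
unique. Solutions are constructed in \cite{Mytnik} for all cases in the second sentence of
Corollary~\ref{power}, and in \cite{Shiga} for Gaussian white noise and continuous coefficients
such as those in Example~\ref{ex2}.
\end{enumerate}
\end{Remark}

\begin{Example}\label{ex1}
In each of the following cases, Assumption~\ref{A} holds and
$\Psi(\la)\asymp\Psi_q(\la)\asymp\la^\alpha$ on $[1,\infty)$.
\begin{itemize}
\item $c=0$ and $\pi(\dd z)\asymp z^{-1-\alpha}\,\dd z$ on $(0,1]$, with
$1<\alpha<2\wedge(1+2/d)$. This includes stable noise. Take $q\in(\alpha,2\wedge(1+2/d))$.
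\item $d=1$ and $c>0$. Here $\alpha=q=2$.
\item $c=0$ and $\int_0^\infty z\,\pi(\dd z)<\infty$. Here $\alpha=1$, and any admissible $q$
will do.
\end{itemize}
For $f\ge1$ we then have
\begin{equation}\label{chi}
\ell(f)\asymp f^{-1/\chi},\qquad\chi=\frac{d+2-d\alpha}{\alpha}.
\end{equation}
The test of Corollary~\ref{iff} therefore reads
\[
\int_{0+}\Big(\frac u{\si(u)}\Big)^{\alpha/(d+2-d\alpha)}\frac{\dd u}u<\infty.
\]
For Gaussian white noise this is $\int_{0+}u\,\si(u)^{-2}\,\dd u<\infty$. For noise of finite
variation it is the condition in Example~\ref{det}(1), the absorption being supplied by the
compensator.
\end{Example}

\begin{Example}[Continuation of Example~\ref{ex1}]\label{ex2}
Let $\si$ have linear growth, with $\si(0)=0$ and $\si(u)=u(\log1/u)^\beta$ near zero for some
$\beta\ge0$. By \eqref{chi}, the compact support property holds if and only if $\beta>\chi$. For
Gaussian white noise the threshold is $\chi=1/2$, which closes the gap between the exponents
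$1/4$ and $5/2$ of \cite{HKY}.
\end{Example}

\section{Extinction and survival}\label{ext}

Theorem~\ref{main1}(2) raises the question whether $\zeta$ can be finite. As in
Example~\ref{det}, this is governed by the square of the length scale.

\begin{Theorem}\label{main2}
\begin{enumerate}
\item Suppose that $I_2(\fl)<\infty$. For all $R,T,\delta>0$ there is $m_0>0$ such that
$\P(\zeta\le T)\ge1-\delta$ for every solution with $\operatorname{supp}Y_0\subseteq B_R$ and
$Y_0(\R^d)\le m_0$.
\item If $I_2(\fu)=\infty$, then every solution satisfies $\zeta=\infty$ almost surely.
\end{enumerate}
Under Assumption~\ref{B}, case (1) occurs if $I_2(f_\si)<\infty$ and case (2) occurs otherwise.
\end{Theorem}

\begin{Example}[Continuation of Examples~\ref{ex1} and \ref{ex2}]\label{ex3}
For $\si(u)=u(\log1/u)^\beta$ near zero there are three regimes.
\begin{itemize}
\item If $\beta\le\chi/2$, the support is $\R^d$ at all positive times.
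\item If $\chi/2<\beta\le\chi$, small compactly supported initial data die out with high
probability, but the support is $\R^d$ at all positive times before extinction.
\item If $\beta>\chi$, small compactly supported initial data die out with high probability, and
the support stays compact.
\end{itemize}
\end{Example}

\section{Auxiliary lemmata}\label{lemmata}

We omit integration variables when no confusion can arise. The first lemma describes $H$ on
either side of the length $\ell$.

\begin{Lemma}\label{scale}
We have $\ell(f)>0$ for all $f<\infty$. For every $h>0$ there is $K\ge2$ such that, for all
$f\ge1$,
\[
H(f,r)\ge h\quad\text{if }K\ell(f)\le r\le1,\qquad\qquad H(f,r)\le1/h\quad\text{if }0<r\le\ell(f)/K.
\]
\end{Lemma}

\begin{proof}
Let $f\ge1$ and $0<r'\le r\le1$. By \eqref{Psi} and Assumption~\ref{A},
\[
\Psi(fr'^{-d})\le(r/r')^{dq}\Psi_q(fr^{-d})\le C(r/r')^{dq}\Psi(fr^{-d}).
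\]
Thus $H(f,r')\le C(r'/r)^{q\vartheta}H(f,r)$, and in particular $\ell(f)>0$. By continuity,
$H(f,\ell(f))\le1$, with equality if $\ell(f)<1$. Taking $r'=\ell(f)$, respectively $r=\ell(f)$,
gives the two bounds.
\end{proof}

The next estimate is a variant of \cite[Lemma~6.1]{Chong}, with exponent $1$ for the large jumps
and exponent $q$ for the small ones. We need it for the $L^q$-norm in space and time.

\begin{Lemma}\label{moment}
Let $S$ be a bounded stopping time, and let $h\ge0$ be predictable and vanish outside
$(S,T]\times\R^d$ for some $T<\infty$. Suppose that $J:=\E[\iint\Psi_q(h)\,|\,\F_S]<\infty$.
\begin{enumerate}
\item We have $\E\big[\sup_t|\int_0^t\int h\,\dd\La|\,\big|\,\F_S\big]\le C(J+J^{1/q})$.
\item Let $G(t,x;s,y)$ be deterministic, bounded and measurable, with
$\|G(\cdot,\cdot;s,y)\|_{L^q(\R_+\times\R^d)}\le\Gamma$ for all $(s,y)$. Then
$U(t,x)=\iint G(t,x;\cdot,\cdot)h\,\dd\La$ satisfies
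\[
\E\big[\|U\|_{L^q(\R_+\times\R^d)}\,\big|\,\F_S\big]\le C\Gamma(J+J^{1/q}).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
All expectations are conditional on $\F_S$, and we take jointly measurable versions of integrals
that depend on a parameter \cite{SY}. Write $U=U_0+U_1+U_2$, where $U_0$ is the Gaussian part and
$U_1$, $U_2$ are the compensated integrals over $\{hz\le1\}$ and $\{hz>1\}$. Minkowski's
inequality gives
\[
\E\|U_2\|_q\le\Gamma\,\E\iiint hz\one_{\{hz>1\}}\,\dd(\mu+\nu)\le2\Gamma J.
\]
By the Burkholder--Davis--Gundy inequality and $(\sum a_i^2)^{q/2}\le\sum|a_i|^q$,
\[
\E|U_1(t,x)|^q\le C\,\E\iiint|G(t,x;\cdot,\cdot)|^q(hz)^q\one_{\{hz\le1\}}\,\dd\nu.
\]
Integration over $(t,x)$ yields $\E\|U_1\|_q^q\le C\Gamma^qJ$. If $c>0$, then $q=2$, and It\^o's
isometry gives $\E\|U_0\|_2^2\le\Gamma^2J$. Now (2) follows from Jensen's inequality. The same
three bounds with $G=1$, and with the supremum inside the expectation, prove (1).
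\end{proof}

From now on, $Y$ is a solution to \eqref{SHE}. Lemma~\ref{moment} gives an $L^q$-bound on $Y$ in
terms of its mass and the size of the noise term.

\begin{Lemma}\label{Lq}
Let $r\in(0,1]$, and let $w\colon\R_+\times\R^d\to(0,1]$ be measurable with
\[
w(t,x)\le3\ee^{2|x-y|/r}w(s,y)\qquad\text{whenever }|t-s|\le r^2.
\]
Let $S\le\tau\le S+r^2$ be bounded stopping times, and let $a>0$ be $\F_S$-measurable. Then
\[
\E\big[\|Yw\|_{L^q((S,\tau)\times\R^d)}\,\big|\,\F_S\big]
\le Cr^\vartheta\Big(\langle Y_S,w(S,\cdot)\rangle+a
+a\,\E\Big[\int_S^\tau\!\!\int\Psi_q\Big(\frac{\si(Y)w}a\Big)\,\Big|\,\F_S\Big]\Big).
\]
\end{Lemma}

\begin{proof}
We may assume that the right-hand side is finite. For $\eta\in(0,r^2)$ define
\[
G(t,x;s,y)=g(t+\eta-s,x-y)\frac{w(t,x)}{w(s,y)}\one_{\{0\le t-s\le r^2\}},\qquad
h=\frac{\si(Y)w}a\one_{(S,\tau]}.
\]
The kernel $G$ is bounded. By scaling, and because $q<1+2/d$,
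\[
\|G(\cdot,\cdot;s,y)\|_q^q\le3^q\int_0^{2r^2}\!\!\int g(t,x)^q\ee^{2q|x|/r}\,\dd x\,\dd t=Cr^{q\vartheta}.
\]
Use the test function $(s,y)\mapsto g(t+\eta-s,x-y)$ in the equation. Almost surely on
$\{S<t\le\tau\}$ we obtain
\[
w(t,x)\,(g(\eta,\cdot)*Y_t)(x)=\int G(t,x;S,y)w(S,y)\,Y_S(\dd y)+a\iint G(t,x;\cdot,\cdot)h\,\dd\La.
\]
Bound the $L^q$-norm of the first term by Minkowski's inequality and that of the second by
Lemma~\ref{moment}(2), noting that $J+J^{1/q}\le1+2J$. As $\eta\downarrow0$,
$(g(\eta,\cdot)*Y_t)(x)\to Y(t,x)$ for almost all $(t,x)$, so Fatou's lemma completes the proof.
\end{proof}

All weights below belong to one family. Fix a smooth function $V\colon\R\to\R_+$ with $V=0$ on
$(-\infty,0]$, $0\le V''\le1/128$, and $V'=1$ on $[256,\infty)$. For $\rho\ge r>0$ let
\[
w_{\rho,r}(x)=\exp\Big(-V\Big(\frac{|x|-\rho}r\Big)\Big).
\]
The function $w=w_{\rho,r}$ is smooth, takes values in $(0,1]$, and equals $1$ on $B_\rho$. It
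satisfies
\begin{gather}
w(x)\le C\ee^{-(|x|-\rho)/r},\qquad w(x)\le\ee^{|x-y|/r}w(y),\label{w1}\\
\Delta w=r^{-2}\Big(V'^2-V''-(d-1)\frac r{|x|}V'\Big)w\le r^{-2}w.\label{w2}
\end{gather}
Consequently,
\begin{equation}\label{super}
\ee^{-t/r^2}\langle Y_t,w\rangle\text{ is a non-negative supermartingale},
\end{equation}
and the same is true for translates of $w$. For the square root of the weighted mass, the noise
produces an additional negative drift.

\begin{Lemma}\label{Ito}
Let $w$ be a translate of $w_{\rho,r}$, let $\eta>0$, and put $Z_t=\langle Y_t,w\rangle+\eta$. Let
$t_1\ge0$ and $k(t)=\exp(-(t_1-t)_+/r^2)$. For every bounded stopping time $\tau$,
\[
\E\big[k(\tau)\sqrt{Z_\tau}\big]+\frac1{12}\E\int_0^\tau k\sqrt{Z}\int\Psi\Big(\frac{\si(Y)w}{Z}\Big)\dd y\,\dd s
\le k(0)\,\E\sqrt{Z_0}+\frac2{r^2}\,\E\int_0^\tau k\sqrt Z\,\dd s.
\]
\end{Lemma}

\begin{proof}
Apply It\^o's formula to $k\sqrt Z$. By \eqref{w2} and $k'\le k/r^2$, the Laplacian and $k'$
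together contribute at most $2r^{-2}k\sqrt Z$ to the drift. With $\la=\si(Y)w/Z$, the noise
contributes
\[
-k\sqrt Z\int\Big(\frac c8\la^2+\int_0^\infty\Big(1+\frac{\la z}2-\sqrt{1+\la z}\Big)\pi(\dd z)\Big)\dd y.
\]
For $x\ge0$ we have
\[
1+\frac x2-\sqrt{1+x}=\frac{x^2}{2(1+\sqrt{1+x})^2}\ge\frac{x\wedge x^2}{12}\ge\frac{\ee^{-x}-1+x}{12}.
\]
So the integrand in $y$ is at least $\Psi(\la)/12$. It remains to localize the martingale part,
take expectations, and remove the localization by Fatou's lemma and monotone convergence.
\end{proof}

We come to the main step for the first parts of both theorems. If the mass in a ball is at most
$\eps$, then it is at most $\eps^{1+b}$ in a slightly smaller ball, where
\[
b=(q-1)/4\in(0,1/4].
\]

\begin{Lemma}\label{decay}
There is $K\ge2$, and for each $M\ge1$ there is $L_*<\infty$, both depending otherwise only on
$d$ and the law of $\La$, such that the following holds. Let $T\le M$, $L\ge L_*$ and
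$\eps=\ee^{-L}$. Suppose that $f:=\fl(\sqrt\eps)\ge1$ and
\[
L^{-2}\vee K\ell(f)\le r\le1,\qquad 11Lr\le\rho\le L^2.
\]
Let $E$ be the event that $Y_t(\R^d)\le M$ and $Y_t(B_\rho)\le\eps$ for all $t\in[0,T]$. Then,
with $t_1=Lr^2$,
\begin{equation}\label{decayeq}
\P\big(E\cap\{Y_t(B_{\rho-10Lr})>\eps^{1+b}\text{ for some }t\in[t_1,T]\}\big)\le\eps^{b/4}.
\end{equation}
If $Y_0(B_\rho)=0$, then \eqref{decayeq} also holds with $t_1=0$.
\end{Lemma}

\begin{proof}
By conditioning on an event in $\F_0$, we may assume that $Y_0(\R^d)\le M$ and
$Y_0(B_\rho)\le\eps$. We write $x\lesssim y$ if $x\le C_ML^{C_M}y$, where $C_M$ depends only on
$M$, $d$ and the law of $\La$. Thus $1/r\lesssim1$ and $\rho\lesssim1$. Put
\[
\tau=T\wedge\inf\{t\colon Y_t(\R^d)>M\text{ or }Y_t(B_\rho)>\eps\},\qquad
\rho_1=\rho-Lr,\qquad\rho_2=\rho-9Lr.
\]
On $E$ we have $\tau=T$.

a) We first show that the peaks of $Y$ carry little mass. Let $w=w_{\rho_1,r}$. By \eqref{w1},
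$\langle Y_t,w\rangle\le(1+CM)\eps$ for $t<\tau$ and for $t=0$. Lemma~\ref{Ito} with $\eta=\eps$
and $k\equiv1$, together with the last inequality in \eqref{Psi}, gives
\[
\E\int_0^\tau\!\!\int\Psi(\si(Y)w/\eps)\lesssim1.
\]
By \eqref{Psi} again, $\Psi_q(\si(Y)w^2/\eps)\le Cw+C\Psi(\si(Y)w/\eps)$. Since
$\int w\lesssim1$, it follows that
\[
\E\int_0^\tau\!\!\int\Psi_q(\si(Y)w^2/\eps)\lesssim1.
\]
Apply Lemma~\ref{Lq} with weight $w^2$ and $a=\eps$ to each interval
$(jr^2\wedge\tau,(j+1)r^2\wedge\tau)$, on the event $\{jr^2<\tau\}$ that it is non-empty. Summing
over $0\le j\le T/r^2$, we obtain $\E\|Y\|_{L^q((0,\tau)\times B_{\rho_1})}\lesssim\eps$. Define
\[
\Sigma=\int_0^\tau\!\!\int_{B_{\rho_1}}Y\one_{\{Y>\sqrt\eps\}}
\le\eps^{(1-q)/2}\|Y\|^q_{L^q((0,\tau)\times B_{\rho_1})}.
\]
As $q/2\le1$, Jensen's inequality yields
\begin{equation}\label{peaks}
\E\sqrt\Sigma\lesssim\eps^{(1-q)/4+q/2}=\eps^{1/2+b}.
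\end{equation}

b) Next we show that the noise damps the mass outside the peaks. For $i\in\Z^d$ let
\[
Q_i=r(i+[0,1)^d),\qquad\varphi_i=w_{dr,r}(\cdot-ri),\qquad
W_i=\exp\Big(-\frac{(r|i|-\rho_2)_+}{4r}\Big).
\]
Then $\varphi_i=1$ on $Q_i$ and $\varphi_i\le C\ee^{-|i-j|}$ on $Q_j$. Moreover,
$W_i\le\ee^{|i-j|/4}W_j$ and $\sum_iW_i\le\sum_i\sqrt{W_i}\lesssim1$. By subadditivity of the
square root, there is $C_1\ge1$, depending only on $d$, such that every finite measure $m$
satisfies
\begin{equation}\label{subadd}
\sum_iW_i\sqrt{\langle m,\varphi_i\rangle}\le C_1\sum_jW_j\sqrt{m(Q_j)}.
\end{equation}
For $\eta\ge0$ define, as functions of time,
\[
Z_i=\langle Y_t,\varphi_i\rangle+\eta,\quad\Phi^\eta=\sum_iW_i\sqrt{Z_i},\quad
n_i=\int_{Q_i}Y\one_{\{Y\le\sqrt\eps\}},\quad p_i=\int_{Q_i}Y\one_{\{Y>\sqrt\eps\}}.
\]
For almost every $t$ we have $Y_t(Q_i)=n_i+p_i\le Z_i$. Fix $\eta>0$ and $\delta=1/(2C_1)$. Call
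$i$ \emph{heavy} if $n_i>\delta^2Z_i$, and let $\Phi^{\mathrm h}$ be the part of the sum
$\Phi^\eta$ that comes from heavy indices. In \eqref{subadd} we bound $\sqrt{n_j}$ by
$\sqrt{Z_j}$ if $j$ is heavy and by $\delta\sqrt{Z_j}$ otherwise. The latter terms add up to at
most $\Phi^\eta/2$, so
\begin{equation}\label{heavy}
\Phi^\eta\le2\sqrt\eta\sum_iW_i+2C_1\sum_iW_i\sqrt{p_i}+2C_1\Phi^{\mathrm h}.
\end{equation}
We have $\si(v)\ge fv$ for $v\le\sqrt\eps$. For a heavy index $i$, Jensen's inequality on $Q_i$
and \eqref{Psi} therefore give
\[
\int\Psi\Big(\frac{\si(Y)\varphi_i}{Z_i}\Big)\dd y\ge r^d\,\Psi\Big(\frac{fn_i}{r^dZ_i}\Big)
\ge\delta^4r^{-2}H(f,r).
\]
By Lemma~\ref{scale}, we can choose $K$ such that $\delta^4H(f,r)\ge48C_1$.

Let $\tau'\le\tau$ be a stopping time. Apply Lemma~\ref{Ito} to each $\varphi_i$, multiply by
$W_i$ and sum over $i$. This yields
\[
\E[k(\tau')\Phi^\eta_{\tau'}]+\frac{4C_1}{r^2}\E\int_0^{\tau'}k\Phi^{\mathrm h}\,\dd s
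\le k(0)\E\Phi^\eta_0+\frac2{r^2}\E\int_0^{\tau'}k\Phi^\eta\,\dd s.
\]
The right-hand side is finite because $Z_i\le M+\eta$ before $\tau$. Insert \eqref{heavy}, cancel
the terms with $\Phi^{\mathrm h}$, and let $\eta\downarrow0$. We obtain
\begin{equation}\label{damped}
\E[k(\tau')\Phi^0_{\tau'}]\le k(0)\E\Phi^0_0+\frac{4C_1}{r^2}\,\E\int_0^\tau\sum_iW_i\sqrt{p_i}\,\dd s.
\end{equation}

c) It remains to estimate the right-hand side of \eqref{damped}. Call $i$ \emph{inner} if
$Q_i\subseteq B_{\rho_1}$, and \emph{outer} otherwise. For an outer index,
$r|i|-\rho_2\ge(8L-\sqrt d)r$, so $\sqrt{W_i}\le C\eps$. Hence
\[
\sum_{i\text{ outer}}W_i\lesssim\eps,
\]
and the outer indices contribute $\lesssim\eps$ to the last term in \eqref{damped}. The number of
inner indices is $\lesssim1$. By the Cauchy--Schwarz inequality and \eqref{peaks}, they
contribute $\lesssim\E\sqrt\Sigma\lesssim\eps^{1/2+b}$.

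If $t_1=Lr^2$, then $k(0)=\eps$ and $\Phi^0_0\lesssim1$. If $t_1=0$ and $Y_0(B_\rho)=0$, then only
outer indices appear on the right-hand side of \eqref{subadd} for $m=Y_0$, and
$\Phi_0^0\lesssim\eps$. In both cases,
\[
\E[k(\tau')\Phi^0_{\tau'}]\lesssim\eps^{1/2+b}.
\]
Now take $\tau'=\tau\wedge\inf\{t\ge t_1\colon\Phi^0_t>\eps^{(1+b)/2}\}$. If $L\ge\sqrt d$, every
cube that meets $B_{\rho-10Lr}$ has $W_i=1$, so $\sqrt{Y_t(B_{\rho-10Lr})}\le\Phi^0_t$. The process
$\Phi^0$ is right-continuous by dominated convergence. On the event in \eqref{decayeq} we thus
have $k(\tau')=1$ and $\Phi^0_{\tau'}\ge\eps^{(1+b)/2}$. By Markov's inequality, its probability is
$\lesssim\eps^{b/2}$, which is at most $\eps^{b/4}$ for large $L$.
\end{proof}

The last lemma works in the opposite direction. At scales below $\ell$, mass persists under a
weight that contracts at speed $1/(4r)$.

\begin{Lemma}\label{persist}
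There are $K'\ge2$ and $L_*'<\infty$, depending only on $d$ and the law of $\La$, such that the
following holds. Let $L\ge L_*'$ be an integer and $u=\ee^{-7L}$. Suppose that
$f:=1\vee\fu(u)<\infty$ and
\[
0<r\le\ell(f)/K',\qquad(32L+128d)r\le D\le L^2.
\]
For $t_0\ge0$ put $\varphi_t=w_{\rho(t),r}$ with $\rho(t)=D-(t-t_0)/(4r)$. Then, outside an event
of probability at most $\ee^{-16L}$,
\begin{equation}\label{persisteq}
Y_{t_0}(B_D)\ge\ee^{-L}\quad\Longrightarrow\quad
\langle Y_t,\varphi_t\rangle\ge\ee^{-4L}\text{ for all }t\in[t_0,t_0+64Lr^2].
\end{equation}
\end{Lemma}

\begin{proof}
We work on the event $\{Y_{t_0}(B_D)\ge\ee^{-L}\}\in\F_{t_0}$ and on the time interval
$[t_0,t_0+128Lr^2]$, where $\rho(t)\ge128dr$. Extended as a constant in time outside this
interval, $\varphi$ is an admissible weight for Lemma~\ref{Lq}.

a) We have $\partial_t\varphi=-V'\varphi/(4r^2)$ and $V'^2-V'/4\ge-1/64$. With \eqref{w2}, this
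gives
\begin{equation}\label{sub}
-\frac{\varphi}{32r^2}\le(\partial_t+\Delta)\varphi\le\frac\varphi{r^2}.
\end{equation}
Put $m_t=\langle Y_t,\varphi_t\rangle$ and $X_t=\ee^{(t-t_0)/(32r^2)}m_t$. By \eqref{sub},
$\ee^{-t/r^2}m_t$ is a supermartingale, and $X$ has a non-negative drift. Define $S_0=t_0$ and,
for $0\le j<128L$,
\[
S_{j+1}=(S_j+r^2)\wedge\inf\{t>S_j\colon X_t<\ee^{-1/128}X_{S_j}\}.
\]
Since $X$ has no negative jumps, $X\ge\ee^{-L}X_{t_0}\ge\ee^{-2L}$ on $[t_0,S_{128L}]$. Hence
$m\ge\ee^{-6L}$ on that interval, and $m\ge\ee^{-4L}$ on its intersection with
$[t_0,t_0+64Lr^2]$. We claim that
\begin{equation}\label{full}
\P(S_{j+1}=S_j+r^2\,|\,\F_{S_j})\ge3/4.
\end{equation}
Given \eqref{full}, the Azuma--Hoeffding inequality shows that at least $64L$ of the $128L$ steps
have length $r^2$, except with probability $\exp(-2(32L)^2/(128L))=\ee^{-16L}$. In that case
$S_{128L}\ge t_0+64Lr^2$, and \eqref{persisteq} follows.

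b) To prove \eqref{full}, write $S=S_j$ and $a=m_S\ge\ee^{-6L}$, and take all expectations
conditionally on $\F_S$. Since $\int\varphi_t\le CL^{2d}$, we have
\begin{equation}\label{floor}
u\Big(1+\int\varphi_t\Big)\le a
\end{equation}
if $L$ is large. For $\delta\in(0,1)$ let
\[
A_t=\int_S^t\!\int\Psi_q\Big(\frac{\si(Y)\varphi}a\Big),\qquad
\tau=(S+r^2)\wedge\inf\{t\ge S\colon A_t\ge\delta\}.
\]
By \eqref{Psi}, the integrand is at most $C\varphi(1+\Psi(\si(Y)/a))$. So $A$ is finite and
continuous by Definition~\ref{sol}(2), and $A_\tau\le\delta$.

Put $\xi=r^d(Y+u)\varphi/a$. The supermartingale property and \eqref{floor} give the first of the
following two bounds. Lemma~\ref{Lq}, \eqref{floor} and $r\le1$ give the second:
\[
\E\|\xi\|_{L^1((S,\tau)\times\R^d)}\le Cr^{d+2},\qquad
\E\|\xi\|_{L^q((S,\tau)\times\R^d)}\le Cr^{d+\vartheta}+r^{d+2/q}\le Cr^{(d+2)/q}.
\]
Since $\si(v)\le f(v+u)$ for all $v\ge0$, we have $\si(Y)\varphi/a\le\xi fr^{-d}$. By \eqref{Psi}
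and Assumption~\ref{A},
\[
\Psi_q\Big(\frac{\si(Y)\varphi}a\Big)\le(\xi+\xi^q)\Psi_q(fr^{-d})\le C(\xi+\xi^q)\,r^{-d-2}H(f,r).
\]
It follows that $\E[A_\tau^{1/q}]\le CH(f,r)^{1/q}$, and therefore
\begin{equation}\label{tau}
\P(\tau<S+r^2)\le C\big(H(f,r)/\delta\big)^{1/q}.
\end{equation}
On $[S,\tau]$ we have $X_t/X_S\ge1+N_t$, where $N_t=\int_S^t\int h\,\dd\La$ and
\[
h=\ee^{(s-S)/(32r^2)}\si(Y)\varphi/a\le2\si(Y)\varphi/a.
\]
Lemma~\ref{moment}(1) yields $\E\sup_{S\le t\le\tau}|N_t|\le C\delta^{1/q}$. Choose $\delta$ so
small that this supremum reaches $1-\ee^{-1/128}$ with probability at most $1/8$. Then choose
$K'$ by Lemma~\ref{scale} so that the right-hand side of \eqref{tau} is at most $1/8$. Outside
these two events, $S_{j+1}=S_j+r^2$. This proves \eqref{full}.
\end{proof}

\section{Proofs of the main results}\label{proofs}

We start with two observations that are used for both theorems. Let
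$\mathcal X=d^{-1/2}\Z^d$; the balls $B(x,1)$ with $x\in\mathcal X$ cover $\R^d$. If
$\operatorname{supp}Y_0\subseteq B_R$ and $Y_0(\R^d)\le M$, then \eqref{super} for
$w_{2,1}(\cdot-x)$ and the maximal inequality give
\begin{equation}\label{far}
\P\Big(\sup_{t\le T}Y_t(B(x,2))>\ee^{-|x|/2}\Big)\le C_{R,T,M}\,\ee^{-|x|/2}.
\end{equation}

Next, let $j\in\{1,2\}$ and suppose that $I_j(\fl)<\infty$. The function
$s\mapsto\ell(\fl(\ee^{-s}))$ is non-increasing, so it tends to $0$, and $\fl(0+)=\infty$. For
$\theta>1$ and $L>1$ put
\begin{equation}\label{Lr}
L_n=\theta^nL,\qquad r_n=L_n^{-2}\vee K\ell(\fl(\ee^{-L_n/2})),\qquad n\ge0,
\end{equation}
with $K$ from Lemma~\ref{decay}. Comparing the $n$th term with the integral over
$[L_n/(2\theta),L_n/2]$, we find
\begin{equation}\label{sum}
\sum_{n\ge0}L_nr_n^j\le\frac{C_\theta}L+C_\theta\int_{L/(2\theta)}^\infty\ell(\fl(\ee^{-s}))^j\,\dd s
\longrightarrow0\qquad\text{as }L\to\infty.
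\end{equation}
In particular, for large $L$ we have $r_n\le1$ and $\fl(\ee^{-L_n/2})\ge1$ for all $n$.

\begin{proof}[Proof of Theorem~\ref{main1}]
a) We prove (1). Fix $T$ and $M\ge1\vee T\vee Y_0(\R^d)$, and let
$\Omega_M=\{\sup_tY_t(\R^d)\le M\}$. Take $x\in\mathcal X$ and use \eqref{Lr} with $\theta=1+b$
and $L=|x|/2$. If $|x|$ is large enough, then $Y_0(B(x,2))=0$, $L\ge L_*$, and
$11\sum_nL_nr_n\le1$ by \eqref{sum}. The radii $\rho_0=2$, $\rho_{n+1}=\rho_n-10L_nr_n$ then stay
in $[1,2]$. Define
\[
E_n=\Omega_M\cap\Big\{\sup_{t\le T}Y_t(B(x,\rho_n))\le\ee^{-L_n}\Big\}.
\]
Lemma~\ref{decay}, centred at $x$ and with $t_1=0$, gives
$\P(E_n\setminus E_{n+1})\le\ee^{-bL_n/4}$. On $\bigcap_nE_n$ we have $Y_t(B(x,1))=0$ for all
$t\le T$. Together with \eqref{far}, this shows that
\[
\P\Big(\Omega_M\cap\Big\{\sup_{t\le T}Y_t(B(x,1))>0\Big\}\Big)
\le C_{R,T,M}\,\ee^{-|x|/2}+\sum_{n\ge0}\ee^{-bL_n/4}\le C_{R,T,M}\,\ee^{-b|x|/8}.
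\]
The right-hand side is summable over $\mathcal X$. By the Borel--Cantelli lemma, almost surely on
$\Omega_M$ only finitely many of the balls $B(x,1)$ are charged up to time $T$. Letting
$M\to\infty$ and then $T\to\infty$ proves (1).

b) We turn to (2). The hypothesis implies that $\fu$ is finite. From now on let
\[
L_k=5^k,\qquad\ell_k=\ell(1\vee\fu(\ee^{-7L_k}))/K',
\]
with $K'$ from Lemma~\ref{persist}. We have $\ell(1\vee f)\ge\ell(1)\ell(f)$, and
$s\mapsto\ell(\fu(\ee^{-s}))$ is non-increasing. Comparing with the integrals over
$[7L_k,7L_{k+1}]$, we obtain for $j=1,2$ that
\begin{equation}\label{div}
I_j(\fu)=\infty\quad\Longrightarrow\quad\sum_kL_k\ell_k^j=\infty.
\end{equation}
Fix a centre, which we take to be $0$, together with $\rho\in(0,1)$ and $D,T,M>1$. Put
\[
r_k=\ell_k\wedge\frac\rho{64L_k},\qquad\Delta_k=32L_kr_k^2,
\]
and call $k$ \emph{usable} if $r_k\ge L_k^{-2}$. By \eqref{div}, $\sum_kL_kr_k=\infty$. The other
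indices contribute at most $\sum_kL_k^{-1}<\infty$, so the sum over usable indices diverges.

Given a large $n$, set $D_n=D$ and $s_n=0$, and for $k\ge n$ let
\[
(D_{k+1},s_{k+1})=\begin{cases}(D_k-L_kr_k,\ s_k+2\Delta_k)&\text{if $k$ is usable},\\
(D_k,\ s_k)&\text{otherwise}.\end{cases}
\]
Let $N$ be the first index with $D_N\le\rho$; it is finite, and $D_N>0$. The sum of $L_kr_k$ over
the usable $k\in[n,N)$ is at most $D$, and $r_k\le1/(64L_n)$. Hence $s_N\le D/L_n$.

For usable $k\in[n,N)$ we have $(32L_k+128d)r_k\le\rho\le D_k\le L_k^2$, so Lemma~\ref{persist}
applies to $(L_k,r_k,D_k)$. Let $G_n$ be the event that \eqref{persisteq} holds for all these $k$
and all $t_0\in\Delta_k\Z\cap[0,T]$. Since $\Delta_k\ge L_k^{-3}$,
\[
\P(G_n^{\mathrm c})\le\sum_{k\ge n}(1+TL_k^3)\ee^{-16L_k}.
\]
This is summable in $n$, so almost surely $G_n$ occurs for all large $n$.

Suppose that $G_n\cap\Omega_M$ occurs and that $t\le T$ satisfies $Y_s(B_D)\ge\ee^{-L_n}$ for all
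$s\le t$. We claim that, for $n\le k\le N$,
\begin{equation}\label{chain}
Y_s(B_{D_k})\ge\ee^{-L_k}\qquad\text{for all }s\in[s_k,t].
\end{equation}
The step from $k$ to $k+1$ is trivial unless $k$ is usable. In that case, let $s\in[s_{k+1},t]$
and choose $t_0\in\Delta_k\Z\cap[s-2\Delta_k,s-\Delta_k]$. Then $t_0\ge s_k$, and
\eqref{persisteq} gives $\langle Y_s,\varphi_s\rangle\ge\ee^{-4L_k}$. The radius of $\varphi_s$ is
at most $D_k-8L_kr_k$, so $\varphi_s\le C\ee^{-7L_k}$ outside $B_{D_{k+1}}$ by \eqref{w1}.
Therefore
\[
Y_s(B_{D_{k+1}})\ge\ee^{-4L_k}-CM\ee^{-7L_k}\ge\ee^{-L_{k+1}}
\]
if $n$ is large, which proves \eqref{chain}. In particular, $Y_t(B_\rho)>0$ if $t\ge D/L_n$.

Letting $n\to\infty$, we conclude that almost surely on $\Omega_M$, for all $t\in(0,T]$,
\begin{equation}\label{reach}
\inf_{s\le t}Y_s(B_D)>0\quad\Longrightarrow\quad Y_t(B_\rho)>0.
\end{equation}
This holds simultaneously for all rational centres and radii $\rho$ and all integers $D,T,M$.

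Finally, a non-negative c\`adl\`ag supermartingale stays at zero once it or its left limit has
vanished \cite[Prop.~II.3.4]{RY}. By \eqref{super}, almost surely
$\inf_{s\le t}\langle Y_s,w_{1,1}\rangle>0$ for all $t<\zeta$. On $\Omega_M$ we have
$Y_s(B_D)\ge\langle Y_s,w_{1,1}\rangle-CM\ee^{-D}$, so the premise of \eqref{reach} holds for
large $D$. Thus $Y_t$ charges every ball for all $t\in(0,\zeta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
Under Assumption~\ref{B} we have $\fl(u)=f_\si(u)$ for $u\le u_0$. Considering the ranges
$v\le u$, $u\le v\le u_0$ and $v\ge u_0$ separately, we also get $\fu(u)\le f_\si(u)\vee C_\si$
with a constant $C_\si<\infty$. Hence $\ell(\fu(u))\ge\ell(C_\si)\ell(f_\si(u))$. For $j=1,2$ it
follows that
\begin{equation}\label{compl}
I_j(f_\si)<\infty\ \Longrightarrow\ I_j(\fl)<\infty,\qquad
I_j(f_\si)=\infty\ \Longrightarrow\ I_j(\fu)=\infty.
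\end{equation}
Now apply Theorem~\ref{main1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{power}]
By convexity, $\Psi(\la)\ge\Psi(1)\la$ for $\la\ge1$. Thus $H(f,r)\ge\Psi(1)fr^2$ and
$\ell(f)\le(\Psi(1)f)^{-1/2}$ for $f\ge1$. Near zero, $\fl(u)$ is at least a positive multiple of
$u^{\gamma-1}$, so $I_1(\fl)<\infty$. Stable noise satisfies Assumption~\ref{A} by
Example~\ref{ex1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
a) We prove (1), and we may assume that $Y_0(\R^d)\le1$. Use \eqref{Lr} with $\theta=1+b/2$, and
put $\tau_0=0$ and $\tau_{n+1}=\tau_n+L_nr_n^2$. By \eqref{sum}, $\tau_n<T$ for all $n$ if $L$ is
large. Let
\[
E_n=\Big\{\sup_{\tau_n\le t\le T}Y_t(\R^d)\le\ee^{-L_n}\Big\}.
\]
Apply Lemma~\ref{decay} to the solution shifted by $\tau_n$, with $\rho=L_n^2$ and $M=1\vee T$.
On $E_n$, and outside an event of probability at most $\ee^{-bL_n/4}$, it gives
\[
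Y_t(B_{L_n^2/2})\le\ee^{-(1+b)L_n}\qquad\text{for all }t\in[\tau_{n+1},T].
\]
Summing \eqref{far} over $x\in\mathcal X$ with $|x|\ge L_n^2/2-1$, we see that outside an event of
probability at most $\ee^{-L_n}$,
\[
Y_t(\R^d\setminus B_{L_n^2/2})\le\ee^{-2L_n}\qquad\text{for all }t\le T.
\]
All this is valid for $L$ larger than a threshold that depends on $R$ and $T$ but not on the
solution. For large $L$ the two mass bounds add up to at most $\ee^{-L_{n+1}}$, so
$\P(E_n\setminus E_{n+1})\le2\ee^{-bL_n/4}$. On $\bigcap_nE_n$ we have $Y_T=0$. With the maximal
inequality for $E_0$,
\[
\P(\zeta>T)\le\ee^LY_0(\R^d)+2\sum_{n\ge0}\ee^{-bL_n/4}.
\]
Choosing first $L$ and then $m_0$ makes this at most $\delta$.

b) For (2), take $L_k=5^k$ and $\ell_k$ as in \eqref{div}. Fix $M$, and let $n$ be so large that
$Y_0(B_{L_n^2})\ge\ee^{-L_n}$. Put $\tau_n=0$ and $\tau_{k+1}=\tau_k+64L_k\ell_k^2$ for $k\ge n$.
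By \eqref{div}, $\tau_k\to\infty$. Apply Lemma~\ref{persist} with $L=L_k$, $r=\ell_k$, $D=L_k^2$
and $t_0=\tau_k$. On $\Omega_M$, and outside an event of probability at most $\ee^{-16L_k}$, it
shows together with \eqref{w1} that
\[
Y_{\tau_k}(B_{L_k^2})\ge\ee^{-L_k}\quad\Longrightarrow\quad
Y_{\tau_{k+1}}(B_{L_{k+1}^2})\ge\ee^{-4L_k}-CM\ee^{-24L_k^2}\ge\ee^{-L_{k+1}},
\]
provided that $n$ is large. Hence
$\P(\Omega_M\cap\{\zeta<\infty\})\le\sum_{k\ge n}\ee^{-16L_k}$. Let $n\to\infty$ and then
$M\to\infty$.

c) The last assertion of the theorem follows from \eqref{compl} with $j=2$.
\end{proof}

\end{document}
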